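\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bern}{\mathsf{b}}
\newcommand{\calT}{\mathcal{T}}

\title{Sharp Ehrhart Lower Bounds for Positroids and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni conjectured that the minimal matroid has the smallest Ehrhart coefficients among connected matroids of the same rank and size. This is false in general. We prove it for all positroids, which sharpens the theorem of Li and Shao that their coefficients are positive. The proof rests on the triangular matrices that count $P$-partitions on border strips, and on a positivity property of $2\times2$ determinants formed from their products. We also show that the corresponding bound on $h^*$-vectors holds for every connected matroid.
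\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we find the smallest possible value of each Ehrhart coefficient of a connected positroid, and of each $h^*$-coefficient of a connected matroid. The question and the method come from two different lines of work.

The question comes from Ehrhart theory. De Loera, Haws and K\"oppe \cite{DHK} conjectured that matroid polytopes have positive Ehrhart coefficients. Ferroni \cite{F1} proposed a sharp form of this, with the lower bound given by the \emph{minimal matroid}. He later found matroids with negative coefficients \cite{F2}, so both statements need a restriction on the matroid. Ferroni, Jochemko and Schr\"oter \cite{FJS} proved the sharp bound in rank two and conjectured positivity for \emph{positroids}. Positivity was then proved for lattice path matroids by Ferroni, Morales and Panova \cite{FMP}, and for series-parallel matroids and finally all positroids by Li and Shao \cite{LS1,LS2}. Lower bounds for the linear coefficient are studied in \cite{Kah,Pan}. To our knowledge, the sharp bound for positroids has remained open when the rank and corank both exceed two.

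The method comes from the higher continued fractions of Musiker, Ovenhouse, Schiffler and Zhang \cite{MOSZ}, and from their $q$-analogs, due to Burcroff, Ovenhouse, Schiffler and Zhang \cite{BOSZ}. In these papers, $P$-partitions of a border strip with bounded parts are counted by products of two triangular matrices $R$ and $L$. It is shown in \cite{BOSZ} that certain $2\times2$ determinants, formed from two such products, have positive coefficients in $q$. We will see that determinants of the same kind measure how an Ehrhart polynomial changes when an edge of a series-parallel graph is moved. For this application we need positivity in a different variable, namely the bound on the parts.

We now give the definitions needed to state the results.

For a lattice polytope $P\subset\RR^n$, the \emph{Ehrhart polynomial} $E_P$ and the \emph{$h^*$-polynomial} are defined by
\[ E_P(t)=|tP\cap\ZZ^n|, \qquad \sum_{t\ge0}E_P(t)z^t=\frac{h^*(P)}{(1-z)^{\dim P+1}}. \]
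We write $f\succeq g$ if the polynomial $f-g$ has non-negative coefficients. The \emph{base polytope} $P(M)$ of a matroid $M$ on $[n]=\{1,\dots,n\}$ is the convex hull of the indicator vectors of its bases, and we abbreviate $E_M=E_{P(M)}$. A matroid of rank $k$ is a \emph{positroid} if it is represented by a real $k\times n$ matrix with non-negative maximal minors.

For $1\le k<n$, the minimal matroid $T_{k,n}$ is the matroid of a cycle of length $k+1$ in which one edge is replaced by $n-k$ parallel edges. By \cite{F1} (see also Example \ref{ex:hook}),
\begin{equation}\label{eq:minimal}
E_{T_{k,n}}(t)=\sum_{y=0}^t\binom{y+k-1}{k-1}\binom{y+n-k-1}{n-k-1},
\end{equation}
and the coefficient of $z^i$ in its $h^*$-polynomial is $\binom{k-1}{i}\binom{n-k-1}{i}$.

\begin{thmA}(see Theorem \ref{thm:positroid})\\
Every connected positroid $M$ of rank $k$ on $n\ge2$ elements satisfies
\[ E_M(t)\succeq E_{T_{k,n}}(t). \]
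\end{thmA}

Since $T_{k,n}$ is a positroid, this is sharp in every degree. By \cite{F2} it cannot be extended to all matroids. Our second result shows that the extension becomes true after a change of basis.

\begin{thmB}(see Theorem \ref{thm:hstar})\\
Every connected matroid $M$ of rank $k$ on $n\ge2$ elements satisfies
\[ h^*(P(M))\succeq\sum_{i\ge0}\binom{k-1}{i}\binom{n-k-1}{i}z^i. \]
In particular, $E_M(t)\ge E_{T_{k,n}}(t)$ for every integer $t\ge0$, and the normalized volume of $P(M)$ is at least $\binom{n-2}{k-1}$.
\end{thmB}

The coefficient of $z$ gives the theorem of Dinolt \cite{Din} and Murty \cite{Mur} that $M$ has at least $k(n-k)+1$ bases. They also showed that only $T_{k,n}$ attains this number. Hence in each of our theorems the two polynomials are equal only when $M\cong T_{k,n}$. For matroids representable over $\CC$, the volume bound can also be deduced from work of Speyer on torus orbit closures \cite{Spe}.

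The paper is organized as follows. Section \ref{sec:enum} introduces the matrices and the determinant identity. Sections \ref{sec:refined} and \ref{sec:mono} supply two tools, a positivity property in the Bernstein basis and monotonicity under inclusion. Both come from a weighted lattice point formula. We prove Theorem A in Section \ref{sec:positroid} and Theorem B in Section \ref{sec:hstar}.

\section{Enumeration of Lattice Points}\label{sec:enum}

For $x\in\RR^n$ and $S\subseteq[n]$, put $x(S)=\sum_{i\in S}x_i$. A \emph{generalized permutohedron} will mean a lattice polytope whose edges are parallel to roots $e_i-e_j$. We use the following standard facts (see \cite{Fuj}). Such a polytope lies in a hyperplane $x([n])=k$. It is cut out there by the inequalities $x(S)\le h(S)$, where $h(S)=\max x(S)$ is integer-valued and submodular. Imposing integer bounds on the coordinates gives another generalized permutohedron or the empty set. The generalized permutohedra in $[0,1]^n$ are the base polytopes of matroids, and $\dim P(M)=n-1$ exactly when $M$ is connected.

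A \emph{cyclic interval} is a set of consecutive elements of $[n]$ modulo $n$, where we allow $\emptyset$ and $[n]$. Following Lam and Postnikov \cite{LP}, a generalized permutohedron is a \emph{polypositroid} if the inequalities for cyclic intervals suffice to define it. A matroid is a positroid exactly when its base polytope is a polypositroid \cite[Theorem 2.1]{LP}. Polypositroids are preserved by lattice translations, by cyclic rotation of the coordinates, and by $x\mapsto-x$.

\begin{definition}
Let $P$ be a polypositroid on which the coordinate $x_r$ has range exactly $[0,1]$. The \emph{profile} of $(P,r)$ is
\[ F(y)=|\{x\in tP\cap\ZZ^n : x_r=y\}|,\qquad 0\le y\le t. \]
\end{definition}

The slice in this definition is $yP_1+(t-y)P_0$, where $P_i$ is the face $x_r=i$. By McMullen's theorem \cite{McM}, the number of lattice points in a Minkowski combination of lattice polytopes is a polynomial in the non-negative integer weights. So profiles lie in $\RR[y,t]$. For $F,G\in\RR[y,t]$ define
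\[ RF(y)=\sum_{a=0}^yF(a),\qquad LF(y)=\sum_{a=y}^tF(a),\qquad WF(y)=F(t-y), \]
\[ (F\parallel G)(y)=\sum_{a=0}^yF(a)G(y-a),\qquad \langle F,G\rangle=\sum_{y=0}^tF(y)G(y),\qquad |F|=\langle F,\one\rangle, \]
where $\one$ is the constant function. On the column vector $(F(t),\dots,F(0))^\top$, the operators $R$ and $L$ act as the upper and lower triangular matrices of ones, and $W$ acts as the anti-diagonal matrix. These are the matrices $R_t$, $L_t$, $W_t$ of \cite{BOSZ}. The product $\parallel$ is commutative and associative, and we have $RF=\one\parallel F$ and $L=WRW$. If $F$ is a profile, then so is $WF$.

A \emph{network} is a graph with two terminals, built from single edges by parallel and series composition. It has \emph{type} $(p,s)$ if $p$ parallel and $s$ series compositions are used. Let $M_N$ be the matroid of the graph obtained from a network $N$ by adding a \emph{root edge} $r$ between the terminals. It has rank $s+1$ and $p+s+2$ elements. The matroids $M_N$ are the connected \emph{series-parallel} matroids with at least two elements \cite{Oxl}. Let $F_N(y)$ be the number of lattice points of $tP(M_N)$ with $x_r=t-y$, so that $|F_N|=E_{M_N}(t)$.

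\begin{lemma}\label{lem:network}
Each $F_N$ is a profile, and $F_N=\one$ for a single edge. The parallel and series compositions of $N$ and $N'$ have profiles $F_N\parallel F_{N'}$ and $W(WF_N\parallel WF_{N'})$, respectively.
\end{lemma}

\begin{proof}
Drop the coordinate $x_r$, and call $\ell=1-x_r=x(N)-s$ the \emph{level}. The vertices of level $1$ are the spanning trees of $N$. Those of level $0$ are the spanning forests with two components, one for each terminal.

A vertex for the parallel composition is a pair of vertices with $\ell+\ell'\le1$, and its level is $\ell+\ell'$. Any point of the product of the two polytopes with $\ell+\ell'\le1$ is a convex combination of points with levels $(1,0)$, $(0,1)$ and $(0,0)$. So this one inequality cuts out the new polytope from the product, which gives the first formula. The series case is the same, with $1-\ell$ in place of $\ell$.

All inequalities obtained in this way bound the level of a subnetwork. We can order the edges so that these subnetworks are intervals. Thus $P(M_N)$ is a polypositroid.
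\end{proof}

We call the $F_N$ \emph{network profiles}. They are closed under $\parallel$ and $W$. A word in $R$ and $L$ applied to $\one$ is a network profile. It counts the $P$-partitions of a border strip with parts at most $t$, according to the value in the first box. This is the matrix formula of \cite{MOSZ,BOSZ}.

\begin{example}\label{ex:hook}
The border strips with at most one corner give the profiles
\[ A_{p,s}=L^sR^p\one,\qquad B_{p,s}=R^pL^s\one=WA_{s,p}. \]
Both come from networks of type $(p,s)$, and the matroid of the second is $T_{s+1,\,p+s+2}$. Since $R^j\one=\binom{y+j}{j}$ and $L$ is the transpose of $R$,
\[ |A_{p,s}|=|B_{p,s}|=\sum_{y=0}^t\binom{y+p}{p}\binom{y+s}{s}. \]
This is \eqref{eq:minimal}.
\end{example}

The next identity describes the effect of moving a series edge from one branch of a parallel composition to the other.

\begin{lemma}\label{lem:det}
For all $F,G\in\RR[y,t]$,
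\[ LF\parallel G-F\parallel LG=|F|\,RG-|G|\,RF=\det\begin{pmatrix}RF(t)&RG(t)\\ RF(y)&RG(y)\end{pmatrix}. \]
\end{lemma}

\begin{proof}
The matrix $R+L$ is the identity plus the all-ones matrix, so
\begin{equation}\label{eq:RL}
LF=|F|\,\one+F-RF.
\end{equation}
Hence $LF\parallel G=|F|\,RG+F\parallel G-R(F\parallel G)$. The last two terms are symmetric in $F$ and $G$.
\end{proof}

\section{Refined Enumeration with Weights}\label{sec:refined}

Here we give an integral formula for the generating function
\[ S_P(z)=\sum_{x\in tP\cap\ZZ^n}z_1^{x_1}\cdots z_n^{x_n} \]
of a polypositroid. Throughout the section $t$ is a positive integer and the $z_i$ are positive reals. For $a>0$ and $v,\alpha,\beta\in[0,1]$, put
\[ \kappa_a(v)=(1-v)a+v,\qquad w_a(\alpha,\beta)=a\,\frac{\kappa_a(\alpha)^{t-1}}{\kappa_a(\beta)^{t+1}}. \]
Note that $w_1=1$. We regard a noncrossing partition $\pi$ of $[n]$ as the permutation sending each element to the cyclically next element of its block. Its number of blocks is denoted by $|\pi|$.

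\begin{definition}
Fix a \emph{root} $r\in\{1,n\}$ and a number $c\in[0,1]$. A \emph{configuration} consists of a noncrossing partition $\pi$, a vector $m\in\ZZ^n$, and \emph{labels} $\alpha,\beta\in[0,1]^n$ with $\beta_i=\alpha_{\pi(i)}$ for all $i$. We require $\alpha_1=c$ if $r=1$, and $\beta_n=c$ if $r=n$. A configuration determines $x,\xi\in\RR^n$ by
\[ x=m+\beta-\alpha,\qquad \xi_1=0,\qquad \xi_{i+1}-\xi_i=\alpha_{i+1}-\beta_i. \]
For a polytope $P$ in a hyperplane $x([n])=k$, let $P^\xi$ be the face on which the inner product with $\xi$ is largest, and define
\[ \Phi_P(z)=\sum_\pi t^{n-|\pi|}\sum_{m\in\ZZ^n}\int[x\in P^\xi]\,\prod_{i=1}^nz_i^{tm_i}\,w_{z_i}(\alpha_i,\beta_i). \]
The integral is over the $n-1$ free labels, and the bracket is $1$ or $0$ according to whether the condition holds.
\end{definition}

Only finitely many $m$ contribute. We first evaluate $\Phi$ on some parallelepipeds. A \emph{tree box} is a lattice translate of a Minkowski sum of segments $[0,e_i-e_j]$, where $\{i,j\}$ runs over some of the edges of a noncrossing spanning tree on $[n]$.

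\begin{lemma}\label{lem:box}
If $Z$ is a tree box, then $\Phi_Z(z)=w_{z_r}(c,c)\,S_Z(z)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being immediate. Translation by $v\in\ZZ^n$ multiplies both sides by $z^{tv}$, so we may translate $Z$ freely.

Among the leaves $i\ne r$ of the tree, choose one whose neighbor $j$ minimizes $|i-j|$. Then $|i-j|=1$. Otherwise, since the tree is noncrossing, the vertices between $i$ and $j$ would hang from $j$, and one of them would be a leaf with a shorter edge.

After a translation, $Z=Z'$ or $Z=Z'+[0,e_i-e_j]$, where $Z'$ is a tree box on $[n]\setminus\{i\}$. Put $a=z_i$, $b=z_j$ and $q=a/b$. By continuity we may assume $a\neq b$. In the two cases, $S_Z$ equals $S_{Z'}$ and $[t+1]_q\,S_{Z'}$, where $[t+1]_q=1+q+\dots+q^t$.

If $\{i\}$ is not a block of $\pi$, then $x_i\notin\ZZ$ almost everywhere. If $i$ and $j$ are in different blocks, then $\xi_i\ne\xi_j$ almost everywhere, and so $x_i\in\ZZ$ on $Z^\xi$. Thus only two kinds of configuration contribute. Each one reduces to a configuration on $[n]\setminus\{i\}$ with $m_j'=m_i+m_j$, as follows.
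\begin{enumerate}
\item[(i)] If $\{i\}$ is a block, delete it together with its label $v=\alpha_i=\beta_i$.
\item[(ii)] If $i$ and $j$ share a block, merge them and delete the label $v=\beta_{\min(i,j)}=\alpha_{\max(i,j)}$.
\end{enumerate}
Both reductions preserve the condition at the root. They replace $x_j$ by $x_i+x_j$, and they do not change the differences between the remaining entries of $\xi$. Fix the reduced configuration. It remains to sum over $v$, $m_i$ and the two kinds.

We will use
\[ \int_0^\gamma w_a(v,v)\,dv=\frac{\gamma}{\kappa_a(\gamma)},\qquad \int_\gamma^1w_a(v,v)\,dv=\frac{a(1-\gamma)}{\kappa_a(\gamma)}. \]
If $Z=Z'$, then only kind (i) with $m_i=0$ contributes, and it gives the factor $1$, as required.

Now let $Z=Z'+[0,e_i-e_j]$. Let $\gamma$ be the reduced label $\alpha_j'$ if $j=i+1$, and $\beta'_j$ if $j=i-1$. For kind (i) we have $\xi_i-\xi_j=v-\gamma$. So $m_i=0$ for $v<\gamma$ and $m_i=1$ for $v>\gamma$, and we obtain the factor
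\begin{equation}\label{eq:kind1}
\frac{\gamma+q^ta(1-\gamma)}{\kappa_a(\gamma)}.
\end{equation}

For kind (ii) we have $\xi_i=\xi_j$. The only new condition is $0\le x_i\le1$, and there is an extra factor $t$. Put $\rho=\kappa_a/\kappa_b$, so that $\rho(0)=q$, $\rho(1)=1$, and
\[ (\rho^{-t})'=t(a-b)\frac{\kappa_b^{t-1}}{\kappa_a^{t+1}},\qquad (\rho^t)'=t(b-a)\frac{\kappa_a^{t-1}}{\kappa_b^{t+1}}. \]
If $j=i+1$, then $x_i=m_i+v-\gamma$. If $j=i-1$, then $x_i=m_i+\gamma-v$. The factors in these two cases are
\[ \frac{a\rho(\gamma)^{t-1}}{a-b}\left(q^t\int_0^\gamma(\rho^{-t})'+\int_\gamma^1(\rho^{-t})'\right),\qquad
\frac{a\rho(\gamma)^{-t-1}}{b-a}\left(\int_0^\gamma(\rho^{t})'+q^t\int_\gamma^1(\rho^{t})'\right). \]
Both simplify to
\begin{equation}\label{eq:kind2}
\frac{a(q^t-1)\,\kappa_b(\gamma)}{(a-b)\,\kappa_a(\gamma)}.
\end{equation}
Finally, $\kappa_b(\gamma)+(a-b)(1-\gamma)=\kappa_a(\gamma)$ and $a\kappa_b(\gamma)-(a-b)\gamma=b\kappa_a(\gamma)$. So \eqref{eq:kind1} and \eqref{eq:kind2} add up to $(aq^t-b)/(a-b)=[t+1]_q$.
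\end{proof}

To pass to polypositroids, we use the argument behind Brion's theorem \cite{Bri}. View the elements of $[n]$ as the sides of an $n$-gon, so that a proper nonempty cyclic interval is cut off by a chord. If the chords of $I$ and $J$ cross, then $I\cap J$ and $I\cup J$ are cyclic intervals. The function $g(I)=|I|(n-|I|)$ satisfies
\begin{equation}\label{eq:strict}
g(I)+g(J)-g(I\cap J)-g(I\cup J)=2\,|I\setminus J|\,|J\setminus I|.
\end{equation}
Write $[P]$ for the indicator function of $P$, and $\tau_{ij}$ for translation by $e_i-e_j$.

\begin{lemma}\label{lem:decomp}
If $P$ is a polypositroid, then $\prod_{i<j}(1-\tau_{ij})[P]$ is an integer combination of indicator functions of tree boxes.
\end{lemma}

\begin{proof}
We work in the hyperplane $x([n])=k$, where $P$ is given by $x(I)\le h(I)$ for proper nonempty cyclic intervals $I$. Perturb $g$ slightly on these intervals to a function $\tilde g$ whose values, together with $1$, are linearly independent over $\mathbb{Q}$. For rational $\varepsilon>0$, let $P_\varepsilon$ be defined by $h+\varepsilon\tilde g$.

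The inequalities that are tight at a point of $P_\varepsilon$ are linearly independent, so their chords form a forest on the corners of the polygon. By \eqref{eq:strict} and the submodularity of $h$, no two of these chords cross. The Brianchon--Gram identity \cite{BR} expresses $[P_\varepsilon]$ as the alternating sum of the indicator functions of the tangent cones of its faces. Let $\varepsilon$ decrease to $0$ along a sequence on which the tight sets do not change, and take the pointwise limit. This writes $[P]$ as a signed sum of terms $[C]$, where
\[ C=\{x : x(I)\le h(I)\text{ for }I\in\mathcal{L}\} \]
and the chords of $\mathcal{L}$ form a noncrossing forest.

Attach the partial sums $x_1+\dots+x_l$ to the corners. Up to a constant, $x(I)$ is the difference of the values at the ends of its chord. Adding $1$ to the values on a proper arc of corners changes $x$ by $\pm(e_i-e_j)$, where $i$ and $j$ are the sides bounding the arc.

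If the forest is disconnected, then one of its components is an arc. So $C$ is invariant under some $\tau_{ij}$, and the product kills $[C]$.

If the forest is a spanning tree, then deleting any chord splits the corners into two arcs. So $C$ is a simplicial cone with a lattice apex, generated by $n-1$ roots. The splits of a tree are pairwise compatible, so these roots are the edges of a noncrossing spanning tree on $[n]$. The $n-1$ corresponding factors turn $[C]$, up to sign and translation, into the indicator function of a half-open tree box. This is a signed sum of tree boxes, and it remains one under the other factors.
\end{proof}

\begin{theorem}\label{thm:formula}
If $P$ is a polypositroid, then $\Phi_P(z)=w_{z_r}(c,c)\,S_P(z)$.
\end{theorem}

\begin{proof}
We claim that both sides respect linear relations among indicator functions of polytopes. This is clear for $S_P$. For $\Phi_P$, fix $x$, $\xi$ and finitely many polytopes. If $U$ is a small cube centered at $x$, and $\delta>0$ is then chosen small enough, each of these polytopes $Q$ satisfies
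\[ [x\in Q^\xi]=[x\in Q]-\chi\bigl(Q\cap U\cap\{x' : \xi\cdot x'=\xi\cdot x+\delta\}\bigr). \]
The Euler characteristic $\chi$ is linear on indicator functions, so the claim follows.

The translation $\tau_{ij}$ multiplies both sides by $(z_i/z_j)^t$. By Lemmas \ref{lem:box} and \ref{lem:decomp}, the two sides therefore agree after multiplication by $\prod_{i<j}(1-(z_i/z_j)^t)$. They are continuous in $z$, so they are equal.
\end{proof}

\begin{example}
Let $P$ be the triangle with vertices $e_1,e_2,e_3$, and take $r=1$, $c=0$ and all $z_i=1$. The partitions $123$, $12|3$, $13|2$, $1|23$, $1|2|3$ contribute $t^2/2$, $0$, $t/2$, $t$, $1$, respectively. The total is $\binom{t+2}{2}$.
\end{example}

\begin{remark}
Setting all $z_i=1$ shows that $E_P\succeq0$, which is due to Li and Shao \cite{LS2}. What we need is the extra information carried by the weight at the root.
\end{remark}

\section{Positivity and Monotonicity}\label{sec:mono}

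For $0\le y\le t-1$, let $\bern_y(u)=\binom{t-1}{y}u^y(1-u)^{t-1-y}$ be the Bernstein polynomial. Huang \cite{Hua} used this basis to turn the matrices $R$ and $L$ into integral operators, in a study of order polynomials of fences. For $F\in\RR[y,t]$, put
\[ \widehat F(u)=\sum_{y=0}^{t-1}F(y)\,\bern_y(u). \]
This is a polynomial in $u$ and $t$, because $\binom yj$ is sent to $\binom{t-1}{j}u^j$. From now on, an inequality $\succeq$ involving $u$ refers to the coefficients in $t$, for each fixed $u\in[0,1]$.

\begin{theorem}\label{thm:bernstein}
Let $F$ and $G$ be profiles. Then:
\begin{enumerate}
\item[(a)] $\widehat F(u)\succeq0$;
\item[(b)] $\sum_{y=0}^{t-1}F(y)G(y)\succeq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the profile of $(P,r)$. We apply Theorem \ref{thm:formula} with $z_r=z$ and all other weights equal to $1$.

(a) Rotate the coordinates so that $r=1$, and take $c=0$. With $u=\beta_1$, we have $x_1=m_1+u$ and $w_z(0,u)/w_z(0,0)=(1-u+u/z)^{-t-1}$. If $\{1\}$ is a block, then $u=0$ and $m_1\in\{0,1\}$. Otherwise $|\pi|<n$, and $m_1=0$ almost everywhere. Hence
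\[ \sum_{y=0}^tF(y)z^y=c_0(t)+c_1(t)z^t+t\int_0^1\nu(u)\,(1-u+u/z)^{-t-1}du. \]
Here $c_0,c_1$ are polynomials, and $\nu(u)\succeq0$ is a polynomial in $t$ whose coefficients are bounded measurable functions of $u$.

Put $\widetilde F(u)=\sum_{y=0}^{t-1}F(y+1)\bern_y(u)$. The beta integral
\[ t\int_0^1\bern_y(u)\,(1-u+u/z)^{-t-1}du=z^{y+1} \]
shows that
\[ \int_0^1\bigl(\widetilde F(u)-\nu(u)-c_1(t)u^{t-1}\bigr)(1-u+u/z)^{-t-1}du \]
does not depend on $z$. Expanding in powers of $1-1/z$, we find that all moments of positive order of the first factor vanish. So for almost every $u\in(0,1)$ and all $t\ge1$,
\[ \widetilde F(u)-\nu(u)=c_1(t)u^{t-1}. \]
The left side is a polynomial in $t$, and the right side tends to $0$ as $t\to\infty$, so both vanish. Thus $\widetilde F(u)\succeq0$ for almost every $u$, and by continuity for every $u$. Applying this to the profile $WF$ proves (a), since $\widetilde{WF}(u)=\widehat F(1-u)$.

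(b) Rotate so that $r=n$, and take $c=1$. With $u=1-\alpha_n$, we have $x_n=m_n+u$ and
\[ \frac{w_z(\alpha_n,1)}{w_z(1,1)}=(1-u+uz)^{t-1}=\sum_{y=0}^{t-1}\bern_y(u)z^y. \]
Almost every contributing configuration has $m_n=0$, or has $m_n=1$ and $u=0$. The latter affect only the coefficient of $z^t$. Grouping the former by $j=n-|\pi|$, we obtain finite positive measures $\mu_j$ on $[0,1]$, independent of $t$, such that
\[ F(y)=\sum_jt^j\int\bern_y\,d\mu_j\qquad(0\le y\le t-1). \]
The sum in (b) is therefore $\sum_jt^j\int\widehat G\,d\mu_j$, and we conclude by (a).
\end{proof}

Next we compare nested polypositroids. Call an integer-valued function $h$ on cyclic intervals \emph{admissible} if $h(\emptyset)=0$ and
\[ h(I)+h(J)\ge h(I\cap J)+h(I\cup J) \]
whenever all four sets are cyclic intervals. Let $P(h)$ be defined by $x([n])=h([n])$ and the inequalities $x(I)\le h(I)$. By \cite[Theorems 4.3 and 4.9]{LP}, if $h$ is admissible, then $P(h)$ is a polypositroid on which each of these bounds is attained. Conversely, a polypositroid $P$ equals $P(h_P)$ for the admissible function $h_P(I)=\max_{x\in P}x(I)$.

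\begin{lemma}\label{lem:slab}
Suppose that $h$ and $h'$ are admissible, and that they agree except at one proper interval $I$, where $h'(I)=h(I)+1$. Then $E_{P(h')}\succeq E_{P(h)}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the part of $P(h')$ where $x(I)\ge h(I)$. In the description of $\Sigma$, the inequality for an interval $J$ crossing $I$ is redundant. Indeed, $I\cap J$ and $I\cup J$ do not cross $I$, and
\[ x(J)=x(I\cap J)+x(I\cup J)-x(I)\le h(I\cap J)+h(I\cup J)-h(I)\le h(J). \]

Collapsing the complement of $I$ to one element turns $h'$ into an admissible function, which defines a polypositroid $P'$. Collapsing $I$ gives a polypositroid $P''$. Every interval not crossing $I$ is an interval of one of these two collapsed ground sets. So for each value of $x(I)$ in $[h(I),h(I)+1]$, the slice of $\Sigma$ is the product of the corresponding slices of $P'$ and $P''$.

All of these values occur on both $P'$ and $P''$. This is because the bounds for $I$ and its complement $I^c$ are attained, and $h([n])-h(I^c)\le h(I)$. Restrict $P'$ and $P''$ to this range, and index the slices of their $t$-th dilates by $y=th'(I)-x(I)$. The numbers of lattice points in the slices are then profiles $F$ and $G$. Therefore
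\[ E_{P(h')}(t)-E_{P(h)}(t)=\sum_{y=0}^{t-1}F(y)G(y), \]
and Theorem \ref{thm:bernstein}(b) applies.
\end{proof}

\begin{lemma}\label{lem:mono}
If $P\subseteq Q$ are polypositroids, then $E_Q\succeq E_P$.
\end{lemma}

\begin{proof}
Let $d$ be the largest value of $h_Q-h_P\geq0$. For a positive integer $N$, put
\[ h_i=(N-i)h_P+ih_Q+dg,\qquad 0\le i\le N. \]
By \eqref{eq:strict}, every integer-valued function between $h_i$ and $h_{i+1}$ is admissible. Repeated use of Lemma \ref{lem:slab} gives $E_{Q_N}\succeq E_{P_N}$, where $P_N=P(Nh_P+dg)$ and $Q_N=P(Nh_Q+dg)$.

Each basic solution of the linear system defining $P_N$ is an affine function of $N$. So the set of feasible bases is the same for all $N\ge N_0$, for some $N_0$, and these bases are also feasible for $P$. An optimal basis for a linear functional on $P_{N_0}$ is then optimal on $P_N$ and on $P$. It follows that $P_N=(N-N_0)P+P_{N_0}$.

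By McMullen's theorem, $N^{-j}[t^j]E_{P_N}$ tends to $[t^j]E_P$ as $N\to\infty$. The same holds for $Q$, and the inequality passes to the limit.
\end{proof}

\section{The Lower Bound for Positroids}\label{sec:positroid}

We will simplify a network step by step until it becomes one of the networks in Example \ref{ex:hook}. Each step changes a part of a larger network, so we need an order on profiles that survives composition.

\begin{definition}
Write $F\unrhd G$ if $\langle F-G,H\rangle\succeq0$ for every network profile $H$.
\end{definition}

For all $F,H,K\in\RR[y,t]$ we have
\[ \langle WF,H\rangle=\langle F,WH\rangle,\qquad \langle F\parallel K,H\rangle=\langle F,W(K\parallel WH)\rangle. \]
Hence $\unrhd$ is preserved by $W$, and by taking the product $\parallel$ with a network profile. In particular it is preserved by $R$.

Define the \emph{symbol} $\sigma\colon\RR[y,t]\to\RR[u,t]$ to be the $\RR[t]$-linear map with
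\[ \sigma\binom{y+j}{j}=\binom{t+j}{j}u^j. \]

\begin{lemma}\label{lem:test}
If $\Delta\in\RR[y,t]$ vanishes at $y=t$ and $\sigma\Delta\succeq0$, then $\Delta\unrhd0$.
\end{lemma}

\begin{proof}
For $0\le y\le t-1$ we have $t\int_0^1\bern_y(u)u^j\,du=\binom{y+j}{j}\big/\binom{t+j}{j}$. So $\Delta(y)=t\int_0^1\bern_y\,\sigma\Delta\,du$, and therefore $\langle\Delta,H\rangle=t\int_0^1\widehat H\,\sigma\Delta\,du$. Now use Theorem \ref{thm:bernstein}(a).
\end{proof}

We will apply this test to the determinant in Lemma \ref{lem:det}. To do so, we estimate the functions
\[ C_F(u)=\sigma(RF)(u),\qquad D_F(u)=|F|-C_F(1-u). \]
Both vanish at $u=0$ and equal $|F|$ at $u=1$.

\begin{lemma}\label{lem:estimate}
Let $E=|A_{p,s}|=|B_{p,s}|$. Then $E\succeq0$, and
\[ u^{s+1}E\preceq D_{A_{p,s}}(u)\preceq u^sE,\qquad C_{B_{p,s}}(u)\preceq u^pE. \]
\end{lemma}

\begin{proof}
Let $\calT\phi(u)=u\phi(u)+t\int_0^u\phi$. Since $R\binom{y+j}{j}=\binom{y+j+1}{j+1}$, we have $\sigma R=\calT\sigma$. Thus $C_{RF}=\calT C_F$. Applying $\sigma R$ to \eqref{eq:RL} gives
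\[ C_{LF}=C_F+\calT\bigl(|F|-C_F\bigr). \]
Subtracting the value at $1-u$ from the value at $1$, we get $D_{LF}=\calT D_F$. Starting from $C_\one=D_\one=(t+1)u$, we obtain
\[ D_{A_{p,s}}=\calT^s\phi_p,\qquad C_{B_{p,s}}=\calT^p\phi_s,\qquad\text{where }\ \phi_j(u)=\binom{t+j+1}{j+1}\bigl(1-(1-u)^{j+1}\bigr). \]
In particular $E=\calT^s\phi_p(1)\succeq0$.

Call an element of $\RR[u,t]$ \emph{increasing} or \emph{decreasing} if each of its coefficients in $t$ is weakly so on $[0,1]$. The identity
\[ \calT(u^i\psi)=u^{i+1}\Bigl(\psi(u)+t\int_0^1v^i\psi(uv)\,dv\Bigr) \]
shows that if $\phi/u^i$ is increasing or decreasing, then so is $\calT\phi/u^{i+1}$. Now $\phi_j$ is increasing and $\phi_j/u$ is decreasing. Hence $\calT^i\phi_j/u^i$ is increasing and $\calT^i\phi_j/u^{i+1}$ is decreasing. Comparing with the values at $u=1$ gives all three inequalities.
\end{proof}

The next statement is our counterpart of the determinant positivity in \cite[Theorem C]{BOSZ}.

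\begin{theorem}\label{thm:exchange}
The following hold for all $p,p',s\ge0$.
\begin{enumerate}
\item[(a)] If $0\le j<i$, then $A_{p,j+1}\parallel A_{p',i}\ \unrhd\ A_{p,j}\parallel A_{p',i+1}$.
\item[(b)] $RA_{p,s}\unrhd RB_{p,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $F=A_{p,j}$ and $G=A_{p',i}$. By Lemma \ref{lem:det}, the difference of the two sides is $|F|\,RG-|G|\,RF$, which vanishes at $y=t$. By Lemma \ref{lem:estimate}, its symbol at $1-u$ is
\[ |G|\,D_F(u)-|F|\,D_G(u)\succeq|F|\,|G|\,(u^{j+1}-u^i)\succeq0. \]
So Lemma \ref{lem:test} applies.

(b) If $p=0$ or $s=0$, the two sides are equal. Otherwise let $E=|A_{p,s}|=|B_{p,s}|$. The difference again vanishes at $y=t$, and its symbol is
\[ E-D_{A_{p,s}}(1-u)-C_{B_{p,s}}(u)\succeq E\,\bigl(1-(1-u)^s-u^p\bigr)\succeq0.\qedhere \]
\end{proof}

\begin{example}
Let $M$ be the matroid of $K_4$ with one edge removed. It comes from the network with profile $L\one\parallel L\one$, and one step of Theorem \ref{thm:exchange}(a) leads to $\one\parallel L^2\one=B_{1,2}$. The difference has symbol $(t+1)\binom{t+2}{2}u(1-u)$, so
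\[ E_M(t)-E_{T_{3,5}}(t)=\frac{t(t+1)^2(t+2)}{12}. \]
At $t=1$ this reads $8-7=1$.
\end{example}

\begin{lemma}\label{lem:sp}
If $N$ is a network of type $(p,s)$, then $F_N\unrhd A_{p,s}$ or $F_N\unrhd B_{p,s}$. Consequently $E_{M_N}\succeq E_{T_{s+1,\,p+s+2}}$.
\end{lemma}

\begin{proof}
We use induction on $p+s$, the case of one edge being trivial. The operator $W$ interchanges series and parallel compositions, and $WA_{p,s}=B_{s,p}$. So we may assume that $N$ is a parallel composition.

Apply the induction hypothesis to its two parts, and note that $B_{a,b}=R^aA_{0,b}$. This gives
\[ F_N\unrhd R^a\bigl(A_{p',s'}\parallel A_{p'',s''}\bigr),\qquad a+p'+p''+1=p,\quad s'+s''=s, \]
where we may assume $s'\le s''$. Use Theorem \ref{thm:exchange}(a) $s'$ times, and then Theorem \ref{thm:exchange}(b):
\[ F_N\unrhd R^a\bigl(A_{p',0}\parallel A_{p'',s}\bigr)=R^{a+p'+1}A_{p'',s}\unrhd R^{a+p'+1}B_{p'',s}=B_{p,s}. \]
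The last claim follows by pairing with $\one$.
\end{proof}

To reach all positroids, we use two known facts about subdivisions of the hypersimplex $\{x\in[0,1]^n : x([n])=k\}$. First, suppose that a $k\times n$ matrix over $\RR[\varepsilon]$ has all maximal minors positive for small $\varepsilon>0$. Then their orders of vanishing, used as heights, induce a regular subdivision into positroid polytopes \cite{ALS,LPW}. Second, in a finest regular subdivision into positroid polytopes, every maximal cell is the base polytope of a series-parallel matroid \cite[Theorem 6.6]{SW}.

\begin{theorem}\label{thm:positroid}
If $M$ is a connected positroid of rank $k$ on $n\ge2$ elements, then $E_M\succeq E_{T_{k,n}}$.
\end{theorem}

\begin{proof}
Represent $M$ by a matrix $X$ with non-negative maximal minors. The $n\times n$ matrix $Y=(\varepsilon^{(i-j)^2})$ is totally positive for $0<\varepsilon<1$, and it is the identity at $\varepsilon=0$. By the Cauchy--Binet formula, the maximal minors of $XY$ are positive for $0<\varepsilon<1$. Their orders of vanishing are non-negative, and are zero exactly on the bases of $M$.

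So $P(M)$ is a cell of a regular subdivision into positroid polytopes, and it is a maximal cell because $M$ is connected. Refine this subdivision to a finest one. We obtain a connected series-parallel positroid $M'$ of rank $k$ with $P(M')\subseteq P(M)$. Lemmas \ref{lem:mono} and \ref{lem:sp} now give $E_M\succeq E_{M'}\succeq E_{T_{k,n}}$.
\end{proof}

\section{The Lower Bound for All Matroids}\label{sec:hstar}

In this section $\succeq$ refers to coefficients in $z$. Put $H_{a,b}=\sum_i\binom ai\binom biz^i$. The hockey stick identity and Pascal's rule give
\begin{equation}\label{eq:H}
H_{a,b}=H_{a,b-1}+z\sum_{j=1}^aH_{a-j,b-1}\qquad(b\geq1).
\end{equation}
This describes the effect of one more factor $R$ on the $h^*$-polynomial belonging to $B_{b-1,a}$. We will show that a general connected matroid obeys the same recurrence as an inequality.

We use Stanley's monotonicity theorem \cite{Sta}, which states that $h^*(P)\succeq h^*(Q)$ for lattice polytopes $P\supseteq Q$. The next lemma refines it by Stanley's own method. Recall that the Ehrhart ring $\CC[P]$ has a basis of monomials $X^x$ in degree $t$ indexed by the lattice points $x$ of $tP$. It is a Cohen--Macaulay domain of dimension $\dim P+1$, and it is finite over the subalgebra generated in degree one \cite[Chapter 6]{BH}.

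\begin{lemma}\label{lem:project}
Let $C\subset\RR^n$ be a generalized permutohedron of dimension $n-1$ with $0\le x_n\le1$, and suppose that $P=C\cap\{x_n=0\}$ is a facet. Let $i,j<n$ be distinct, and let $\varphi$ be the projection replacing $x_i$ and $x_j$ by their sum. If the face $x_n=1$ contains lattice points $v$ and $v'=v+e_i-e_j$, then
\[ h^*(C)-h^*(P)\succeq h^*(\varphi C)-h^*(\varphi P)+z\,h^*(\varphi P). \]
\end{lemma}

\begin{proof}
Each $x(S)$ takes a value in $\{0,\pm1\}$ on $e_i-e_j$. So the fiber in $tC$ over a lattice point of $t\varphi C$ is a segment with lattice endpoints. Hence $\varphi$ induces surjections $\CC[C]\to\CC[\varphi C]$ and $\CC[P]\to\CC[\varphi P]$. Killing the monomials with $x_n>0$ gives surjections $\CC[C]\to\CC[P]$ and $\CC[\varphi C]\to\CC[\varphi P]$. These four maps form a commutative square.

Let $\mathcal{S}$ be the fiber product defined by the exact sequence
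\[ 0\longrightarrow\mathcal{S}\longrightarrow\CC[P]\oplus\CC[\varphi C]\longrightarrow\CC[\varphi P]\longrightarrow0. \]
The kernel of $\CC[C]\to\CC[P]$ maps onto the kernel of $\CC[\varphi C]\to\CC[\varphi P]$, so $\CC[C]\to\mathcal{S}$ is surjective. The two middle rings are Cohen--Macaulay of dimension $n-1$, and the last is Cohen--Macaulay of dimension $n-2$. By the depth lemma, $\mathcal{S}$ is Cohen--Macaulay of dimension $n-1$. Its Hilbert series is
\[ \frac{h^*(P)+h^*(\varphi C)-(1-z)h^*(\varphi P)}{(1-z)^{n-1}}. \]

The element $\theta=X^{v}-X^{v'}$ of degree one is nonzero and maps to zero in $\mathcal{S}$. So $\CC[C]/(\theta)$ is Cohen--Macaulay of dimension $n-1$, has Hilbert series $h^*(C)/(1-z)^{n-1}$, and maps onto $\mathcal{S}$. A system of parameters of degree one for $\CC[C]/(\theta)$ is also one for $\mathcal{S}$, and it is a regular sequence on both. Dividing by it gives a surjection of graded vector spaces whose Hilbert series are the two numerators. This is the required inequality.
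\end{proof}

\begin{theorem}\label{thm:hstar}
If $M$ is a connected matroid of rank $k$ on $n\ge2$ elements, then $h^*(P(M))\succeq H_{k-1,\,n-k-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. Put $a=k-1$ and $b=n-k-1$. If $a=0$ or $b=0$, then $H_{a,b}=1$ and the claim is clear, so let $a,b\ge1$. By a theorem of Tutte (see \cite{Oxl}), one of $M\setminus n$ and $M/n$ is connected. The statement is invariant under duality, so we may assume that $M\setminus n$ is connected. Then $P=P(M\setminus n)$ is the facet $x_n=0$ of $C=P(M)$.

First we choose the directions along which to project. Let $S_1,\dots,S_l$ be the connected components of $M/n$. Each $S_i$ spans the element $n$ in $M$, since otherwise it would be a separator of $M$. So a basis of $S_i$ in $M$ can be written as $J_i\cup\{f_i\}$, where $J_i$ is a basis of $S_i$ in $M/n$ and $f_i\notin J_i$. The union $J=\{g_1,\dots,g_a\}$ of the $J_i$ is a basis of $M/n$. Each $J\cup\{f_i\}$ spans $n$, so it is a basis of $M\setminus n$.

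Starting from $C_0=C$ and $P_0=P$, define $C_j$ and $P_j$ for $1\le j\le a$ by merging the coordinate $g_j$ into the coordinate $f_i$, where $g_j\in S_i$. These are generalized permutohedra of dimensions $n-1-j$ and $n-2-j$. The elements $g_j$ and $f_i$ lie in a common circuit of $M/n$, so two bases of $M/n$ differ by exchanging them. Thus Lemma \ref{lem:project} applies at every step. Adding the resulting inequalities, and using $h^*(C_a)\succeq h^*(P_a)$, we get
\begin{equation}\label{eq:rec}
h^*(C)\succeq h^*(P_0)+z\sum_{j=1}^ah^*(P_j).
\end{equation}

Next we bound $h^*(P_j)$ for $0\le j\le a$. Choose $x$ in the relative interior of $P$, very close to the average of the indicator vectors of the $l$ bases $J\cup\{f_i\}$. Since $M\setminus n$ is connected, $0<x_e<1$ for all $e<n$. Let $d_i$ be the number of elements among $g_1,\dots,g_j$ that lie in $S_i$. The image of $x$ lies in the relative interior of $P_j$. Its coordinate $f_i$ is close to $d_i+1/l$ and less than $d_i+1$, so it lies strictly between $d_i$ and $d_i+1$.

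After we drop the coordinate $x_n$, the relative interior of $P_j-\sum_id_ie_{f_i}$ therefore meets the open unit cube. The intersection of this polytope with the closed cube is thus the base polytope of a connected matroid of rank $k-j$ on $n-1-j\ge2$ elements. By induction and Stanley's theorem, $h^*(P_j)\succeq H_{a-j,b-1}$. Substituting this into \eqref{eq:rec} and comparing with \eqref{eq:H} completes the proof.
\end{proof}

If $h^*(P(M))=\sum_ih_i^*z^i$, then $E_M(t)=\sum_ih^*_i\binom{t+n-1-i}{n-1}$, and the normalized volume of $P(M)$ is $\sum_ih_i^*$. The remaining claims of Theorem B follow, since $H_{k-1,\,n-k-1}(1)=\binom{n-2}{k-1}$.

\end{document}
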